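\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\hh}{\mathcal{H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\HD}{HD}

\title{Lower bounds for $(p,q)$ theorems in combinatorial geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for all $q>d$ and all large $p$, the $(p,q)$ theorem of Alon and Kleitman in $\rr^d$ can require $p^{c\sqrt{dq/(q-d)}}$ piercing points, where $c>0$ is an absolute constant. The best previous exponents were $(q-1)/(q-d)$, which comes from fractional piercing, and about $\sqrt{d/2}$, which comes from weak epsilon-nets. The new exponent exceeds both by an unbounded factor when $q-d$ and $d/(q-d)$ grow. The same bound holds for the versions of the theorem for volume, surface area and lattice points.
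\end{abstract}

\section{Introduction}

By Helly's theorem, \textit{a single point pierces a finite family of convex sets in $\rr^d$ as soon as any $d+1$ members have a common point} \cite{Helly}. Hadwiger and Debrunner asked what remains of this statement under a weaker hypothesis \cite{HD}. A family has the \emph{$(p,q)$ property} if among any $p$ of its members some $q$ have a common point.

\begin{theoremp}[N. Alon and D. J. Kleitman \cite{AK}]
For $p\ge q\ge d+1$ there is a least integer $\HD_d(p,q)$ such that every finite family of at least $p$ non-empty convex sets in $\rr^d$ with the $(p,q)$ property can be pierced by $\HD_d(p,q)$ points.
\end{theoremp}

Rolnick and Sober\'on extended this theorem to intersections that are large in volume, in surface area, or in their number of points from a discrete set \cite{RS}. They also pointed to the difficulty of estimating the number of points needed, even in the classical case. This paper is about that question. We fix $d$ and $q$ and study the growth of $\HD_d(p,q)$ as a power of $p$.

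The proof of Alon and Kleitman has two steps. First, the fractional Helly theorem bounds the fractional piercing number $\tau^*$. Keller, Smorodinsky and Tardos showed that this step gives $\tau^*=O(p^{(q-1)/(q-d)})$ \cite{KST}. Second, a weak $\varepsilon$-net \cite{ABFK} with $\varepsilon=1/\tau^*$ turns a fractional piercing into an actual one. The two exponents are multiplied, so that
\[
\HD_d(p,q)\le p^{\,d\frac{q-1}{q-d}+o(1)}.
\]
Rubin's nets lower the factor $d$ by about $1/2$ \cite{Rubin}.

For a long time the lower bounds were nearly linear in $p$ \cite{BMN}. The first polynomial improvement is due to Keller and Smorodinsky \cite{KS}. Very recently, each of the two steps was shown to be expensive on its own.

\begin{theoremp}[C. Keller \cite{Keller}]
For fixed $q>d\ge2$ we have $\HD_d(p,q)\ge p^{\frac{q-1}{q-d}-o(1)}$.
\end{theoremp}

\begin{theoremp}[S. Bhore, R. Browne and D. W. Zheng \cite{BBZ}]
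For $q>d\ge 3$ we have $\HD_d(p,q)=\Omega_d\big((p/q)^{\gamma_d}\big)$, where $\gamma_d=\sqrt{d/2}+O(1)$.
\end{theoremp}

Keller's exponent is sharp for families of bounded VC-dimension, where the second step costs almost nothing, and she asks whether it is sharp in general. In the examples of Bhore, Browne and Zheng the whole loss comes from the second step, since $\tau^*\le p/q$. Their bound overtakes Keller's when $q-d$ is of order $\sqrt d$. It is then natural to guess that the true exponent is, up to a constant factor, the larger of the two. Our main result shows that this is false.

\begin{theorem}\label{theorem-main}
There is an absolute constant $c>0$ such that for all integers $q>d\ge1$ and all $p\ge p_0(d,q)$,
\[
\HD_d(p,q)\ \ge\ p^{\,c\sqrt{dq/(q-d)}}.
\]
\end{theorem}

Write $q=d+k$ with $1\le k\le d$. Up to constant factors the three exponents are
\[
\frac dk \ \ \text{\cite{Keller}},\qquad \sqrt d\ \ \text{\cite{BBZ}},\qquad \frac d{\sqrt k}\ \ \text{(Theorem \ref{theorem-main})}.
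\]
The two earlier bounds are the endpoints $k=1$ and $k=d$ of the new one. At $k=\sqrt d$ both give $d^{1/2}$, while Theorem \ref{theorem-main} gives $d^{3/4}$. Keller's exponent stops being sharp as soon as $k$ exceeds an absolute constant. Moreover, the upper bound on $\tau^*$ shows that our families have piercing number at least $(\tau^*)^{\Omega(\sqrt k)}$. Thus both steps of the Alon--Kleitman proof can be expensive for the same family.

The bound carries over to the quantitative theorems of \cite{RS}.

\begin{corollary}[Volume, surface area and lattice points]\label{corollary-quant}
Let $q>d\ge2$, let $p\ge p_0(d,q)$ and let $t>0$. There is a finite family $\ff$ of convex bodies in $\rr^d$ such that, among any $p$ members, some $q$ have an intersection with volume at least $t$, surface area at least $t$ and at least $t$ points of $\Z^d$. Each member satisfies the same three inequalities, and $\ff$ cannot be pierced by fewer than $p^{c\sqrt{dq/(q-d)}}$ points.
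\end{corollary}

Our sets are thin slabs in $\rr^D\times\rr^g$, cut down so that their projections to $\rr^g$ are convex hulls of points of a fixed finite set $X$. Above each point of $X$, the slabs look like random integer hyperplanes, and many of them are concurrent. Above a point that is deep inside $\conv X$, almost none are. The reason for this contrast is a count of transcendence degrees. Since $X$ is in a strong form of convex position, a slab can be cut so as to avoid many points that are not deep. Finally, we tilt the slabs at rapidly decreasing angles. This repairs the selections of $p$ slabs whose normals do not span $\rr^D$.

Two ingredients come from earlier work. Our set $X$ is a twisted form of the quadratic lift in \cite{BBZ}, and we use their observation that a convex combination of lifted points determines the span of those points. The use of hypergraph containers for random subsets of a grid goes back to Balogh and Solymosi \cite{BS}. It was developed in higher dimensions by Suk and Zeng \cite{SZ}, and it entered the $(p,q)$ problem in \cite{KS}.

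In section \ref{section-general} we isolate two conditions on a system of linear equations and show that they imply a lower bound for $\HD_d(p,q)$. In section \ref{section-conditions} we construct such systems and prove Theorem \ref{theorem-main}. Section \ref{section-quant} deals with the quantitative versions, and section \ref{section-remarks} discusses what remains open.

\section{General lower bound for the $(p,q)$ theorem}\label{section-general}

We write $[n]=\{1,\dots,n\}$.

\begin{definition}
A \emph{system} of type $(D,g,n)$ consists of a finite non-empty set $X\subset\rr^g$, vectors $b_1,\dots,b_n\in\rr^D$, and linear functionals $\psi_1,\dots,\psi_n$ on $\rr^g$. A set $I\subset[n]$ is \emph{solvable at} $z\in\rr^g$ if there is $u\in\rr^D$ such that
\[
\langle b_i,u\rangle=\psi_i(z)\qquad\text{for all } i\in I.
\]
The \emph{rank} of $I$ is the rank of $(b_i)_{i\in I}$, and its \emph{nullity} is $\nul I=|I|-\rank I$.
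\end{definition}

The first condition will give the $(p,q)$ property.

\begin{definition}
A system is \emph{$(h,\nu)$-rich} if, for every $x\in X$, every set of $h$ indices has a subset of nullity $\nu$ that is solvable at $x$.
\end{definition}

The second condition will make piercing difficult.

\begin{definition}
A point $z$ is \emph{$\delta$-deep} if $z\in\conv(X\setminus\Omega)$ for every $\Omega\subset X$ with $|\Omega|\le\delta|X|$. A system is \emph{$(s,\delta)$-sparse} if no set of $s$ indices is solvable at a $\delta$-deep point.
\end{definition}

\begin{theorem}[General lower bound]\label{theorem-general}
Suppose that a system of type $(D,g,n)$ is $(h,\nu)$-rich and $(s,\delta)$-sparse. Let $q=D+\nu$ and $p\ge q(h+D)$. Then there is a finite family of non-empty compact convex sets in $\rr^{D+g}$ with the $(p,q)$ property and with piercing number at least
\[
\min\left\{\frac n{s+D},\ \frac1{p\delta}\right\}.
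\]
\end{theorem}

A set of nullity $\nu$ and rank $\rho$ has only $\rho+\nu$ elements, and we need $D+\nu$. The next lemma supplies the missing $D-\rho$ sets, while creating essentially no other intersections.

\begin{lemma}\label{lemma-tilt}
Given a system and $\theta>0$, there are non-zero vectors $b_1',\dots,b_n'\in\rr^D$ for which the slabs
\[
S_i=\{(u,z)\in\rr^D\times\conv X:\ |\langle b_i',u\rangle-\psi_i(z)|\le\theta\}
\]
have the following properties.
\begin{enumerate}
\item[(i)] Suppose that $I$ is solvable at $x\in X$, and that $J$ consists of $D-\rank I$ indices, each smaller than every element of $I$. Then the slabs indexed by $I\cup J$ have a common point of the form $(u,x)$.
\item[(ii)] If $(u,z)\in S_i$ for all $i\in I$, then $|\langle b_i,u\rangle-\psi_i(z)|\le2\theta$ for all but at most $D$ indices $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the maximum of $|\psi_i(z)|$ over $i\in[n]$ and $z\in\conv X$. We choose the vectors in order. Suppose that $b'_1,\dots,b'_{j-1}$ are known, and put
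\[
B_j=\{b_1,\dots,b_n,b_1',\dots,b_{j-1}'\}.
\]
Only finitely many bases of $\rr^D$ are contained in $B_j$. Hence there is $L_j>0$ such that $\|u\|\le L_j$ whenever $|\langle b,u\rangle|\le\Lambda+\theta$ for all $b$ in one of these bases. Choose $b_j'$ with
\[
\|b_j'-b_j\|\le\theta/L_j
\]
and outside every proper subspace spanned by a subset of $B_j$.

For (i), take $I_0\subset I$ such that $(b_i)_{i\in I_0}$ is a basis of the span of $(b_i)_{i\in I}$. Adding the vectors $b_j'$ for $j\in J$ in increasing order, we obtain a basis of $\rr^D$. Let $u$ be the solution of
\[
\langle b_i,u\rangle=\psi_i(x)\quad(i\in I_0),\qquad \langle b_j',u\rangle=\psi_j(x)\quad(j\in J).
\]
Clearly $(u,x)\in S_j$ for $j\in J$. Let $i\in I$. Since $I$ is solvable at $x$, its equations follow from those of $I_0$, so $\langle b_i,u\rangle=\psi_i(x)$. Our basis is contained in $B_i$, so $\|u\|\le L_i$ and $|\langle b_i'-b_i,u\rangle|\le\theta$. Thus $(u,x)\in S_i$.

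For (ii), assume $|I|>D$. The vectors $b_j'$ for the $D$ smallest indices $j\in I$ form a basis, and each satisfies $|\langle b_j',u\rangle|\le\Lambda+\theta$. For every later $i\in I$ this basis is contained in $B_i$. Again $\|u\|\le L_i$ and $|\langle b_i'-b_i,u\rangle|\le\theta$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-general}]
The set $Z$ of $\delta$-deep points is compact. For a set $I$ of $s$ indices, consider the function
\[
z\mapsto\min_{u\in\rr^D}\ \max_{i\in I}\ |\langle b_i,u\rangle-\psi_i(z)|.
\]
It is the $\ell_\infty$ distance from $(\psi_i(z))_{i\in I}$ to a fixed subspace, so it is continuous. By sparsity it is positive on $Z$. Choose $\theta>0$ so that all these functions exceed $2\theta$ on $Z$, and take the slabs of Lemma \ref{lemma-tilt}. By (ii),
\begin{equation}\label{equation-deep}
\text{a point $(u,z)$ with $z\in Z$ lies in fewer than $s+D$ slabs.}
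\end{equation}

Fix a point $(u,x)$ for each of the finitely many instances of (i). Also fix a point $(u,x)\in S_i$ for each $i\in[n]$ and $x\in X$, which is possible since $b_i'\ne0$. Let $K\subset\rr^D$ be a cube containing all the vectors $u$ just chosen. Our family consists of the sets
\[
C(i,Y)=S_i\cap(K\times\conv Y),\qquad i\in[n],\quad Y\subset X,\quad |X\setminus Y|<|X|/p.
\]
They are non-empty, compact and convex.

Consider $p$ of these sets. The corresponding sets $Y$ have a common element $x$. If $q$ of the $p$ sets have the same index $i$, then they share a point $(u,x)$. Otherwise at least $p/q\ge h+D$ different indices occur. Set aside the $D$ smallest. By richness, the others contain a set $I$ of nullity $\nu$ that is solvable at $x$. Let $J$ consist of $D-\rank I$ of the indices set aside. By (i), our sets with indices in $I\cup J$ have a common point, and
\[
|I\cup J|=(\rank I+\nu)+(D-\rank I)=q.
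\]
This proves the $(p,q)$ property.

Now let $T\subset\rr^{D+g}$ have fewer than $\min\{n/(s+D),1/(p\delta)\}$ points. By \eqref{equation-deep}, there is an index $i$ such that $S_i$ contains no point $(u,z)\in T$ with $z\in Z$. For each point $(u,z)\in T$ with $z\notin Z$, choose $\Omega_z\subset X$ with $|\Omega_z|\le\delta|X|$ and $z\notin\conv(X\setminus\Omega_z)$. Let $Y$ be what remains of $X$ after deleting all these sets. Then $|X\setminus Y|\le|T|\,\delta|X|<|X|/p$, so $C(i,Y)$ belongs to the family. It contains no point of $T$.
\end{proof}

\section{Conditions for the lower bound}\label{section-conditions}

We now construct systems that are both rich and sparse. Throughout the section $r,m,\nu$ are fixed positive integers with $m\le\min\{r,\nu\}$, and
\[
D=4r+1,\qquad g=m(m+1),\qquad \lambda=\min\left\{1,\frac{\nu}{2r}\right\}.
\]
Implicit constants may depend on $r$, $m$ and $\nu$.

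\begin{theorem}\label{theorem-system}
For all large $p$ there is a system of type $(D,g,n)$, with
\[
n=p^{\frac{m}{288\lambda}+o(1)},
\]
that is $\big(\lfloor p/(D+\nu)\rfloor-D,\ \nu\big)$-rich and $\big(2(D+g)+1,\ n^{-2}\big)$-sparse.
\end{theorem}

Let $N=\lfloor p^{1/3}\rfloor$, let $M$ be the largest integer with $m^2M^3\le N^{1/(8\lambda)}$, and put
\[
R=m^2M^3,\qquad n=\lfloor M^{m/4}\rfloor.
\]
Then $M=p^{1/(72\lambda)+o(1)}$, so $n$ has the stated size. Since $1/\lambda\le 2r$ and $m/\lambda\le2r$, we have
\begin{equation}\label{equation-parameters}
R^{2\lambda}\le N^{1/4},\qquad R^2\le N^{r/2},\qquad n\le N^{r/48}.
\end{equation}

Identify $\rr^g$ with the space of pairs $(A,B)$ of symmetric $m\times m$ matrices. Fix $a,a'\in\rr^m$ whose $2m$ coordinates are positive and algebraically independent over $\Q$. For $x\in[M]^m$ define
\[
\varphi(x)=\big(\langle a,x\rangle\,xx^{\mathsf T},\ \langle a',x\rangle\,xx^{\mathsf T}\big),
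\qquad X=\varphi([M]^m).
\]
The first matrix determines the direction of $x$ and then its length, so $|X|=M^m$.

The rest of the system is random. Each $b_i$ is uniform in $\{1\}\times[N]^{4r}$. Each $\psi_i$ has the form
\[
\psi_i(A,B)=\sum_{j\le l}\big(\xi_{ijl}A_{jl}+\xi'_{ijl}B_{jl}\big),
\]
with coefficients uniform in $[M]$. All choices are independent. On $X$ the functionals take values in a group of rank two. Indeed,
\begin{equation}\label{equation-offsets}
\psi_i(\varphi(x))=\langle a,x\rangle\,y_i(x)+\langle a',x\rangle\,y_i'(x),
\end{equation}
where $y_i(x)=\sum_{j\le l}\xi_{ijl}x_jx_l$ and $y_i'(x)=\sum_{j\le l}\xi'_{ijl}x_jx_l$ belong to $[R]$.

We begin with sparsity. The point is that at a deep point the values of $\psi_i$ generate a group of much larger rank.

\begin{lemma}\label{lemma-transcendence}
Let $z=(A,B)\in\conv X$.
\begin{enumerate}
\item[(i)] If $z$ is $n^{-2}$-deep, then $\rank A\ge m/2$.
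\item[(ii)] The entries of $A$ and $B$ span a vector space over $\Q$ of dimension at least $\rank A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\rank A<m/2$, and let $W$ be the range of $A$. In any representation of $z$ as a convex combination of points $\varphi(x)$, the matrix $A$ is a positive combination of the matrices $xx^{\mathsf T}$ that are used. Hence all the vectors $x$ that are used lie in $W$. Thus $z\notin\conv(X\setminus\Omega)$ for $\Omega=\varphi(W\cap[M]^m)$. Since $|\Omega|\le M^{m/2}\le n^{-2}|X|$, this proves (i).

For (ii), every point of $X$ satisfies the linear relation
\[
Aa'=Ba,
\]
as both sides equal $\langle a,x\rangle\langle a',x\rangle x$. So $z$ satisfies it too. Let $t$ be the dimension in question, and let $F$ be the field generated over $\Q$ by the entries of $A$ and $B$. Its transcendence degree is at most $t$. The relation above contains at least $\rank A$ independent $F$-linear equations for the $2m$ coordinates of $a$ and $a'$. Therefore $F(a,a')$ is generated over $F$ by at most $2m-\rank A$ elements. Comparing transcendence degrees over $\Q$ gives $2m\le t+2m-\rank A$.
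\end{proof}

\begin{lemma}\label{lemma-sparse}
With probability at least $1-1/n$, the system is $(2(D+g)+1,n^{-2})$-sparse.
\end{lemma}

\begin{proof}
Put $e=D+g$. Fix a point $(u,z)$ with $z$ an $n^{-2}$-deep point, and fix an index $i$. By Lemma \ref{lemma-transcendence}, some $\lceil m/2\rceil$ coordinates of $z$ are linearly independent over $\Q$. Condition on $b_i$ and on the coefficients of $\psi_i$ at all other coordinates. At most one choice of the remaining coefficients gives $\langle b_i,u\rangle=\psi_i(z)$. So this equation holds with probability at most $M^{-m/2}\le n^{-2}$.

For each set $I_0$ of $e$ indices, choose a solution $w(I_0)=(u,z)$ of its equations with $z$ an $n^{-2}$-deep point, if there is one. We make this choice as a function of $(b_i,\psi_i)_{i\in I_0}$ alone.

Suppose that a set $I$ of $2e+1$ indices is solvable at an $n^{-2}$-deep point. Its equations are homogeneous linear equations on $\rr^e$, so they all follow from those of some $I_0\subset I$ of size $e$. Then $w(I_0)$ exists and satisfies the other $e+1$ equations, which are independent of it as random variables. The probability that this happens for some pair $(I_0,I)$ is at most $n^{2e+1}(n^{-2})^{e+1}=1/n$.
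\end{proof}

For richness we need the container lemma, which comes from the work of Balogh, Morris and Samotij \cite{BMS} and of Saxton and Thomason \cite{ST}. We use the form given in \cite[Section 3]{BMSsurvey}. For a hypergraph $\hh$, let $e(\hh)$ be its number of edges, and let $\deg_\hh(L)$ be the number of edges containing a set $L$.

\begin{theoremp}[Container lemma]
For each $t$ there is $c_t>0$ with the following property. Let $\hh$ be a non-empty $t$-uniform hypergraph on $v$ vertices. Let $\sigma,\eta$ be positive integers such that
\[
\deg_\hh(L)\le\left(\frac\sigma v\right)^{|L|-1}\frac{e(\hh)}\eta
\]
for every non-empty set $L$ of at most $t$ vertices. Then there is a function $f$ such that every independent set $I$ has a subset $S$ with $|S|\le(t-1)\sigma$, $I\subset S\cup f(S)$ and $|f(S)|\le v-c_t\eta$.
\end{theoremp}

In view of \eqref{equation-offsets}, consider the set of triples
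\[
V=\{(b,y,y'):\ b\in\{1\}\times[N]^{4r},\ y,y'\in[R]\}.
\]
A triple is \emph{incident} with $(u,u')\in\rr^D\times\rr^D$ if $\langle b,u\rangle=y$ and $\langle b,u'\rangle=y'$. The rank and nullity of a set of triples are those of its list of vectors $b$. A subset of $V$ is \emph{free} if it contains no set of nullity $\nu$ whose triples are all incident with one pair $(u,u')$.

\begin{lemma}\label{lemma-containers}
For large $N$ there are at most $\exp(N^{5/2})$ subsets of $V$, each of size at most $N^{3r}$, such that every free set is contained in one of them.
\end{lemma}

\begin{proof}
We write $\alpha\lesssim\beta$ if $\alpha\le C(\log N)^C\beta$ for a constant $C$. Let
\[
U=\big(\{-DNR,\dots,DNR\}\times[R]^{4r}\big)^2,\qquad \Gamma=(2DNR+1)^2,
\]
so that $|U|=\Gamma R^{8r}$. The first coordinate of $b$ is $1$, so the equation $\langle b,u\rangle=y$ determines the first coordinate of $u$ from the other $4r$. It follows that each triple is incident with exactly $R^{8r}$ points of $U$. Also, a flat of dimension $j$ contains at most $R^j$ points of $[R]^{4r}$. So for every non-empty $L\subset V$,
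\begin{equation}\label{equation-flat}
\text{at most $R^{2(D-\rank L)}$ points of $U$ are incident with all of $L$.}
\end{equation}

Let $V'\subset V$ have size $v>N^{3r}$. We construct a hypergraph on $V'$ to which the container lemma applies. The \emph{degree} of a point of $U$ is the number of triples of $V'$ incident with it. The degrees add up to $vR^{8r}$, and the points of degree less than $v/(2\Gamma)$ contribute at most half of this sum. Splitting the other points dyadically, we find a number $\Delta$ and a set $W\subset U$ of points with degrees in $[\Delta,2\Delta)$ such that
\begin{equation}\label{equation-regular}
\Delta\ge\frac v{2\Gamma},\qquad |W|\,\Delta\gtrsim vR^{8r}.
\end{equation}
By \eqref{equation-parameters}, $\Delta=\Omega(N^{5r/2-2})$.

Call a set of triples \emph{good} if any $2r$ or fewer of its vectors $b$ are linearly independent. Different triples incident with the same point have different vectors $b$. The span of at most $2r-1$ such vectors contains at most $N^{2r-2}=o(\Delta)$ elements of $\{1\}\times[N]^{4r}$. So for each $w\in W$ we can build a good sequence of $D+\nu$ distinct triples incident with $w$, with at least $\Delta/2$ choices at every step.

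The whole sequence has nullity at least $\nu$, and each term increases the nullity by $0$ or $1$. Hence some initial segment has nullity exactly $\nu$. For a given $w$, a set of $t$ triples is an initial segment of at most $t!\,(2\Delta)^{D+\nu-t}$ sequences. Thus for some $t\le D+\nu$ there are $\Omega(|W|\Delta^t)$ pairs $(w,T)$ in which $w\in W$ and $T\subset V'$ is a good set of size $t$ and nullity $\nu$, all of whose triples are incident with $w$.

Split the sets $T$ dyadically by the number of such pairs in which they occur. We obtain a number $\mu\ge1$ and a $t$-uniform hypergraph $\hh$ on $V'$, each of whose edges occurs in between $\mu$ and $2\mu$ pairs, such that
\begin{equation}\label{equation-edges}
\mu\,e(\hh)\gtrsim|W|\Delta^t\gtrsim vR^{8r}\Delta^{t-1}.
\end{equation}
Every free subset of $V'$ is independent in $\hh$.

Let $L$ be a subset of an edge, of size $l\ge1$. If $l\le2r$ then $\nul L=0$, and otherwise $\nul L\le\min\{\nu,l-1\}$. In both cases $\nul L\le\lambda(l-1)$. Count the pairs $(w,T)$ with $L\subset T$ by choosing $w$ first. By \eqref{equation-flat},
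\[
\mu\deg_\hh(L)\le R^{2(D-l+\nul L)}(2\Delta)^{t-l}\le R^{8r}\,R^{(2\lambda-2)(l-1)}\,(2\Delta)^{t-l}.
\]
Dividing by \eqref{equation-edges}, and using \eqref{equation-regular}, $\Gamma=O(N^2R^2)$ and \eqref{equation-parameters}, we get
\[
\frac{\deg_\hh(L)}{e(\hh)}\lesssim\frac1v\left(\frac{R^{2\lambda-2}}{\Delta}\right)^{l-1}
\lesssim\frac1v\left(\frac{N^2R^{2\lambda}}v\right)^{l-1}
\le\frac1v\left(\frac{N^{9/4}}v\right)^{l-1}.
\]
So the container lemma applies with $\sigma=\lceil N^{9/4}\rceil$ and some $\eta\gtrsim v$. Since $v>N^3$, we have $(t-1)\sigma\le c_t\eta/2$ for large $N$. Therefore every free subset of $V'$ lies in one of $\exp(O(N^{9/4}\log N))$ subsets of $V'$, each of size at most $v-c_t\eta/2$.

Start with $V'=V$, and repeat the procedure in each resulting set of size greater than $N^{3r}$. Every round multiplies the size by at most $1-(\log N)^{-O(1)}$, so there are at most $(\log N)^{O(1)}$ rounds. The final number of sets is at most $\exp(N^{9/4}(\log N)^{O(1)})\le\exp(N^{5/2})$.
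\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-system}]
Let $h=\lfloor p/(D+\nu)\rfloor-D$. By Lemma \ref{lemma-sparse}, it is enough to show that the system is $(h,\nu)$-rich with probability tending to one. Condition on the functionals $\psi_i$. For $x\in[M]^m$ consider the triples
\[
v_i(x)=(b_i,y_i(x),y_i'(x))\in V,\qquad i\in[n].
\]
They are independent, and each lies in a given set from Lemma \ref{lemma-containers} with probability at most $N^{3r}/N^{4r}=N^{-r}$. So the probability that, for some $x$, one of those sets contains $v_i(x)$ for $h$ indices $i$ is at most
\[
M^m\exp(N^{5/2})\,(nN^{-r})^h.
\]
This tends to zero, because $N^{5/2}\le p^{5/6}$, $h=\Omega(p)$ and $nN^{-r}\le1/2$. The probability that two vectors $b_i$ coincide is at most $n^2N^{-4r}$, which also tends to zero.

Suppose that neither event occurs. For any $x$ and any $h$ indices, the triples $v_i(x)$ are distinct and do not form a free set. Hence some subset $I$ of these indices has nullity $\nu$, and its triples are incident with one pair $(u,u')$. By \eqref{equation-offsets}, the vector
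\[
\langle a,x\rangle\,u+\langle a',x\rangle\,u'
\]
solves the equations of $I$ at $\varphi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Put $\gamma=\sqrt{dq/(q-d)}$. We show that $c=10^{-5}$ works, and make no attempt to optimize it. If $c\gamma<1$, the theorem follows from the bound $\HD_d(p,q)\ge p-q+1$. This is given by $q$ sets with a common point and $p-q$ further sets, each disjoint from all the others. So assume $c\gamma\ge1$. Since $\gamma^2\le d(d+1)$, we have $d\ge100$.

Let $\kappa=\min\{q-d,d\}$, and note that $\gamma\le\sqrt2\,d/\sqrt\kappa$. Choose
\[
m=\left\lceil\frac{\sqrt\kappa}4\right\rceil,\quad g=m(m+1),\quad r=\left\lfloor\frac{d-g-1}4\right\rfloor,\quad D=4r+1,\quad \nu=q-D.
\]
Then $d-3\le D+g\le d$. From $g\le\kappa/16+3\sqrt\kappa/4+2$ we obtain $g\le0.16\,d$ and $g+3\le6\kappa$. It follows that
\[
r\ge d/5\ge m,\qquad m\le g<\nu\le q-d+g+3\le7(q-d).
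\]
So Theorem \ref{theorem-system} applies, and $\lambda\le18\kappa/d$. The exponent in that theorem satisfies
\[
E:=\frac m{288\lambda}\ge\frac d{20736\sqrt\kappa}\ge3c\gamma\ge3.
\]
Theorem \ref{theorem-general} now gives a family in $\rr^{D+g}\subset\rr^d$ with the $(p,q)$ property and piercing number at least
\[
\min\left\{\frac n{3d+1},\ \frac{n^2}p\right\}=p^{E+o(1)}.
\]
For large $p$ this exceeds both $p^{c\gamma}$ and $p$. In particular, the family has more than $p$ members.
\end{proof}

\section{Quantitative $(p,q)$ theorems}\label{section-quant}

In the framework of \cite{RS}, the size of a convex set is measured by a monotone function $f$. One asks for a few sets of large size such that every member of the family contains one of them. Our bound applies to every function that is large on large balls.

\begin{theorem}\label{theorem-quant}
Let $f$ be a monotone function on the convex sets of $\rr^d$, and let $t>0$. Suppose that $f\ge t$ on all balls of some fixed radius. For $q>d$ and $p\ge p_0(d,q)$ there is a finite family $\ff$ of convex bodies such that
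\begin{itemize}
\item $f(C)\ge t$ for every $C\in\ff$,
\item among any $p$ members of $\ff$ there are $q$ whose intersection $K$ has $f(K)\ge t$, and
\item if every member of $\ff$ contains one of the non-empty sets $K_1,\dots,K_l$, then $l\ge p^{c\sqrt{dq/(q-d)}}$.
\end{itemize}
\end{theorem}

\begin{proof}
Take the family from the proof of Theorem \ref{theorem-main}. It is finite and its members are compact. So for small $\varepsilon>0$, replacing each member by its closed $\varepsilon$-neighborhood does not change which subfamilies intersect, and hence does not change the piercing number. Every non-empty intersection now contains a ball of radius $\varepsilon$. A dilation makes this radius as large as we wish, which gives the first two properties. For the third, choose one point from each $K_i$ to obtain a piercing set.
\end{proof}

Corollary \ref{corollary-quant} is the case in which $f$ is the minimum of the volume, the surface area and the number of lattice points. The theorems of \cite{RS} assume that $q$ is large. However, the fractional Helly theorems for lattice points \cite{BM} and for volume \cite{FJT} hold with $d+1$ sets, so the whole range $q>d$ is of interest here as well.

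\section{Remarks}\label{section-remarks}

Theorem \ref{theorem-main} does not determine the growth of $\HD_d(p,q)$. Up to constant factors, the exponent lies between the geometric mean of $d$ and $q/(q-d)$ and their product.

\begin{problem}
Is there an absolute constant $C$ such that $\HD_d(p,q)\le p^{C\sqrt{dq/(q-d)}}$ for all $q>d$ and all large $p$?
\end{problem}

For $q=2d$ this is equivalent to the existence of weak $\varepsilon$-nets of size $\varepsilon^{-O(\sqrt d)}$. For $q=d+1$ it asks for a bound of the form $p^{O(d)}$.

Our construction gives no improvement on Keller's bound when $q-d$ is small. Each of the $g$ coordinates that carry the set $X$ adds one to the nullity $\nu$, and the exponent we obtain is of order $d\sqrt g/(q-d+g)$. The case of the smallest $q$ therefore remains open.

\begin{problem}
Is $\HD_d(p,d+1)=p^{d+o(1)}$ for every $d$?
\end{problem}

\end{document}
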